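\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NK}{\mathbb{N}_K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\newcommand{\Sb}{\overline{\Sigma}_+}

\title{Supersingular Rankin--Selberg $L$-values and a corrected
$p$-adic Waldspurger formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an eigenform and $p$ a prime that does not split in an imaginary
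quadratic field $K$. The main theorem of Kriz's paper arXiv:1805.03605 asserts
that the $p$-adic limits of the central values of anticyclotomic twists of $f$,
normalized by powers of a period, define a continuous function whose special
values are logarithms of Heegner points. We show that this is false, for every
choice of period. We then prove a corrected statement, in which the values are
also divided by a factorial. For ramified $p$ we obtain a continuous $p$-adic
$L$-function with exact interpolation and a $p$-adic Waldspurger formula. For
inert $p$ continuity still fails, but the Waldspurger formula holds as an
explicit limit. The proofs take place on one supersingular residue disc and
rest on Lagrange inversion for the Gross--Hopkins period map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Previous constructions}

Central values of anticyclotomic twists of a modular form are squares of
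finite sums of its Maass--Shimura derivatives at CM points. If $p$ splits in
the CM field $K$, these points are ordinary, and Serre--Tate theory turns the
derivatives into moments of a measure. This underlies the $p$-adic
$L$-functions of Katz \cite{Ka76} and of Bertolini, Darmon and Prasanna
\cite{BDP}.

If $p$ does not split, the points are supersingular. Andreatta and Iovita
\cite{AI} treat characters whose conductor is divisible by a large enough power
of $p$, so that the points lie near the ordinary locus. Fan and Wan \cite{FW}
generalize their construction. For CM elliptic curves there are also $p$-adic
$L$-functions of Rubin's type \cite{BKO,BKNO}, whose interpolation formulas
contain local periods that vary with the character.

For characters unramified at $p$, the algebraic values are known to become
highly divisible by $p$. See \cite{LS}, and the account in the introduction of
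\cite{AI} of work of Fujiwara and of Bannai, Kobayashi and Yasuda. Kriz
\cite[Theorem 1.1]{Kr} asserts that, after normalization by the powers of a
single period, they have $p$-adic limits which define a continuous function
satisfying a $p$-adic Waldspurger formula.

Our aim was a simpler proof of that theorem. \emph{The theorem is false as
stated, so we do not prove it.} We give a counterexample, and a short proof of
a corrected theorem. The correction retains continuity only for ramified $p$.
All references to Kriz's work are to the arXiv text \cite{Kr}; we have not
examined the later book \cite{Kr21}. None of the results of \cite{Kr} is used
in our proofs.

\subsection{Outline of the method}

The Maass--Shimura derivatives at a CM point are, up to factorials, Taylor
coefficients in a coordinate $Z$ given by the period map. This is classical
over $\C$ \cite[\S5.1]{Za}, and Mori \cite{Mo} used it $p$-adically at ordinary
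points. At a supersingular point the period map is that of Gross and Hopkins
\cite{GH}. On the smallest closed disc around the CM point that contains a pole
of $Z$, there is a coordinate $U$ with
\[
Z=U/g(U),\qquad g\equiv 1+U^d \pmod p,\qquad
d:=\begin{cases}p+1& \text{if $p$ is inert in $K$,}\\
1&\text{if $p$ is ramified in $K$.}\end{cases}
\]
The $d$ zeros of $g$ are again CM points. Lagrange inversion writes the
coefficient of $Z^n$ in terms of $g^n$. When $n$ is highly divisible by $p$, we
may replace $g^n$ by $(1+U^d)^n$, and only one binomial coefficient survives.
This gives the Waldspurger formula. It also shows that the $L$-values contain a
factorial whose valuation no period can absorb.

That expansion coefficients of index highly divisible by $p$ detect periods is
an idea of Katz \cite{Ka84,Ka85}. For $d=1$, our proof of continuity is an
instance of the correspondence of Amice and Fresnel \cite{AF} between
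continuous functions on $\Z_p$ and analytic elements outside a residue disc. We
have not found the two theorems below in the literature.

\subsection{Main results}\label{sec:main}

Fix an isomorphism $\C\cong\C_p$, and let $v$ be the valuation with $v(p)=1$.
Let $f=\sum a_nq^n$ be a normalized new eigenform of weight $k\ge1$, level
$\Gamma_1(N)$ with $N\geq 3$, and character $\epsilon$. Let $p\nmid N$ be inert
or ramified in $K$, and let $d_K$ be the discriminant of $K$. Assume that there
is an ideal $\fN$ with $\cO_K/\fN\cong\Z/N\Z$. Let $c$ be prime to $pNd_K$. Fix
an elliptic curve $A/\overline{\Q}$ with CM by the order $\cO_c$ of conductor
$c$, a generator $t$ of $A[\fN]$, and a nonzero differential $\omega_0$ on $A$.

Let $\Sigma$ be the set of Hecke characters considered in \cite{BDP} and
\cite[\S6]{Kr}. They are central critical for $f$, have finite type
$(c,\fN,\epsilon)$, and have local sign $+1$ at each finite prime. Their
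infinity types are $(k+j,-j)$ with $j=j(\chi)\ge1-k$. Let $\Sigma_+$ be the
subset where $j\ge0$. We identify characters with their $p$-adic avatars, and
write $\Sb$ for the closure of $\Sigma_+$ under uniform convergence on id\`eles
prime to $p\infty$.

Fix integral representatives $\fa$ of $\mathrm{Pic}(\cO_c)$ prime to $pcN$. Let
$\fa\star(A,t,\omega_0)$ be the curve $A/A[\fa]$, with the image of $t$ and the
differential that pulls back to $\omega_0$. Write $\NK$ for the norm character
and $\delta^j$ for the $j$-th iterate of the Maass--Shimura operator. For
$\chi\in\Sigma_+$ put
\[
S(\chi)=\sum_{\fa}(\chi\NK^{j})^{-1}(\fa)\;
\delta^jf\bigl(\fa\star(A,t,\omega_0)\bigr).
\]
If $f$ is a newform and $c$, $d_K$ are odd, then $S(\chi)^2$ is the algebraic
part of the central value $L(f,\chi^{-1},0)$ \cite[Theorems 5.4 and 5.5]{BDP}.
This is the algebraic number that appears in Kriz's interpolation formula.

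Kriz's theorem asserts the existence of a continuous function
$\cL:\Sb\to\C_p$ with the following two properties.
\begin{itemize}
\item[(K1)] If $d_K$ is odd and $\chi_i\in\Sigma_+$ tends to
$\xi\in\Sb\setminus\Sigma_+$, then
\[
\cL(\xi)^2=\lim_{i\to\infty}\lambda^{k+2j(\chi_i)}S(\chi_i)^2 .
\]
Here $\lambda\in\C_p^\times$ is a constant, written
$p^{-b}\theta(\Omega_p)^{-2}$ in \cite{Kr}.
\item[(K2)] If $k=2$, and $p$ is inert or odd, then
$\cL(\NK\psi)=m_p^{-1}\log_{f^\flat}P_K(\psi)$ for every class character
$\psi$. Here $m_p$ is $p^2(p^2-1)$ for inert $p$ and $p^3(p-1)$ for ramified
$p$. The form $f^\flat$ and the Heegner point $P_K(\psi)$ are recalled in
\S\ref{sec:example}.
\end{itemize}

\begin{theorem}\label{thm:false}
\leavevmode
\begin{enumerate}
\item Let $\lambda\in\C_p^\times$ be arbitrary and let
$\xi\in\Sb\setminus\Sigma_+$. Suppose that $\lambda^{k+2j(\chi_i)}S(\chi_i)^2$
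tends to $\ell\in\C_p$ for every sequence $\chi_i\to\xi$ in $\Sigma_+$. Then
$\ell=0$.
\item Let $f$ be the newform of the curve $y^2+y=x^3-x$ of conductor $37$. Let
$K=\Q(\sqrt{-7})$ and $c=1$, and let $p$ be any prime inert in $K$. Then
$\NK\in\Sb\setminus\Sigma_+$ and $\log_{f^\flat}P_K(1)\neq0$.
\end{enumerate}
In case \textup{(2)}, therefore, no function satisfies both \textup{(K1)} and
\textup{(K2)}, whatever the value of $\lambda$.
\end{theorem}

The corrected statement needs a little more notation. For sufficiently
divisible $n\geq1$, we define in \S\ref{sec:chars} an unramified character
$\nu_n$ of infinity type $(n,-n)$. We write $n\to0$ when $n$ runs through
positive integers tending to $0$ in $\hat\Z$. Then $\chi\nu_n\to\chi$.

Let $\breve\Q_p$ and $\breve K$ be the completed maximal unramified extensions
of $\Q_p$ and $K_p$. If $p$ is inert, let $\sigma$ be the inverse of the
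Frobenius of $\breve K=\breve\Q_p$, and put $e_p=a_p/(p+1)$. If $p$ is
ramified, let $\sigma$ generate $\mathrm{Gal}(\breve K/\breve\Q_p)$, and put
$e_p=1$. In both cases $\sigma$ induces complex conjugation on $K$. The points
$P_\fa=\fa\star(A,t)$ of $X_1(N)$ are defined over $\breve K$. For a character
$\psi$ of finite order, put
\[
P(\psi)=\sum_\fa\psi^{-1}(\fa)\bigl([P_\fa]-[\infty]\bigr),\qquad
P^\sigma(\psi)=\sum_\fa\psi^{-1}(\fa)\bigl([P_\fa^\sigma]-[\infty]\bigr).
\]
For a cusp form $f$ of weight $2$, let $\log_f$ be the $p$-adic logarithm on
$J_1(N)$ attached to $\omega_f=2\pi i f(\tau)\,d\tau$.

\begin{theorem}\label{thm:true}
There is a constant $\Omega\in\C_p^\times$, independent of $f$, such that the
numbers
\[
\Lambda(\chi)=\frac{\Omega^{\,j+k-1}}{(j+k-1)!}\,S(\chi)
\qquad(\chi\in\Sigma_+,\ j=j(\chi))
\]
have the following properties.
\begin{enumerate}
\item If $p$ is ramified, $\Lambda$ extends to a continuous function
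$\cL_p:\Sb\to\C_p$.
\item For every $\chi\in\Sigma_+$,
\[
\lim_{n\to0}\left(\Lambda(\chi\nu_n)-\binom{n}{n/d}\Lambda(\chi)\right)=0.
\]
\item If $f$ is a newform of weight $2$ and $\NK\psi\in\Sigma$ with $\psi$ of
finite order, then
\[
\lim_{n\to0}\left(\Lambda(\NK\psi\nu_n)-\binom{n}{n/d}
\bigl(\log_fP(\psi)-e_p\log_fP^\sigma(\psi)\bigr)\right)=0 .
\]
\end{enumerate}
\end{theorem}

For ramified $p$ the binomial coefficient is $1$, and (3) becomes
\[
\cL_p(\NK\psi)=\log_fP(\psi)-\log_fP^\sigma(\psi).
\]
For inert $p$ it is a $p$-adic unit along suitable sequences $n\to0$ (Lemma
\ref{lem:binom}). So (3) again expresses the Heegner logarithms as a limit of
normalized square roots of central values. In either case, a nonzero limit
implies that $P(\psi)$ has nonzero image in $A_f(\overline\Q)\otimes\C$, where
$A_f$ is the abelian variety of $f$. The prime $p=2$ is allowed throughout.

For inert $p$, the function $\Lambda$ is discontinuous wherever it is nonzero
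(Remark \ref{rem:inert}). We do not know whether a more elaborate normalization
gives a continuous function in that case.

\section{Preliminaries on characters and the supersingular disc}

\subsection{Hecke characters}\label{sec:chars}

Let $h_K$ be the class number of $K$, let $w_K=\#\cO_K^\times$, and put
$h=h_Kw_K$. For an ideal $\mathfrak b$ with $\mathfrak b^{h_K}=(\beta)$, put
$\nu(\mathfrak b)=(\beta/\bar\beta)^{w_K}$. This is an unramified Hecke
character of infinity type $(h,-h)$. It is trivial on ideals stable under
conjugation, so twisting by it changes neither the finite type, nor the central
character, nor the local signs at finite primes.

For $h\mid n$ put $\nu_n=\nu^{n/h}$. If $\chi\in\Sigma$ and $n\ge k-1$, then
$\chi\nu_n\in\Sigma_+$. Since $p$ does not split, $\nu$ takes values in the
profinite group $\cO_{K_p}^\times$. Hence $\nu_n\to1$ uniformly as $n\to0$, and
in particular $\Sigma\subset\Sb$.

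The map $\chi\mapsto j(\chi)$ extends to a continuous map $\Sb\to\Z_p$. Indeed,
choose $\beta\in\cO_K\setminus\Z$ with $\beta\equiv1\pmod{p^2cN}$. Then
$\chi((\beta))=\beta^k(\beta/\bar\beta)^{j}$, and $j\mapsto(\beta/\bar\beta)^j$
is a homeomorphism of $\Z_p$ onto a closed subset of $\C_p$.

\subsection{The deformation disc}

Choose $N'$ prime to $p$ and divisible by all the integers $N\cdot\NK(\fa)$,
and choose a full level $N'$ structure on $A$. It determines a point $x_0$ of
the modular curve $Y(N')$. It also expresses $t$ and each $A[\fa]$ in
coordinates, so the rule $E\mapsto(E/A[\fa],t)$ defines morphisms
$\pi_\fa:Y(N')\to Y_1(N)$ with $\pi_\fa(x_0)=P_\fa$.

The reduction $\bar A$ of $A$ is supersingular. Let $D$ be the residue disc of
$x_0$. It is the generic fibre of the universal deformation $\cE/R$ of
$\bar A$. We use three standard facts.

\begin{itemize}
\item[(F1)] Define $b_0=1$, $b_1=u/p$ and $pb_n=u^{p^{n-1}}b_{n-1}+b_{n-2}$.
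The series $\sum b_n(u)X^{p^n}$ is the logarithm of a formal group $\cF_u$ over
$W(\overline{\mathbb F}_p)[[u]]$, which is the universal deformation of its
special fibre, of height $2$ \cite[\S\S12--13]{GH}. By the Serre--Tate theorem,
an isomorphism of that special fibre with the formal group of $\bar A$
identifies $R$ with $W(\overline{\mathbb F}_p)[[u]]$, and the formal group of
$\cE$ with $\cF_u$.
\item[(F2)] Let $V$ be the Dieudonn\'e module of $\bar A$, tensored with
$\C_p$. The Gauss--Manin connection on $\HdR(\cE/D)$ is trivial, with $V$ as
its space of horizontal sections. The resulting isomorphisms
$\HdR(\cE_x)\cong V$ are functorial: an isogeny between the formal groups of
lifts of supersingular curves acts on de Rham cohomology as its reduction acts
on Dieudonn\'e modules \cite[Proposition 5.15]{RZ}, \cite[\S\S22--23]{GH}.
\item[(F3)] A formal $\cO_{K_p}$-module of height one over the integers of a
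finite extension of $\breve K$ is unique up to isomorphism, and descends to
$\cO_{\breve K}$ \cite{Gr}. This applies to the formal group of $A$, because
$p\nmid c$. By the Serre--Tate theorem, $A$ is thus defined over
$\cO_{\breve K}$, together with its endomorphisms and level structure.
\end{itemize}

The order $\cO_c$ acts on $V=\HdR(A)$. It acts on the line $\C_p\omega_0$
through the given embedding of $K$. Let $V^-$ be the line on which it acts
through the conjugate embedding.

\subsection{The period map}

Let $\omega$ be the invariant differential of $\cE$ given by the derivative of
the logarithm in (F1). Put $Y=u^{p+1}/p$. We write $\Z_p\langle Y\rangle$ and
$\C_p\langle U\rangle$ for rings of power series whose coefficients tend to
$0$. The next lemma is due to Gross and Hopkins; we include its proof.

\begin{lemma}\label{lem:period}
There are a basis $e_0,e_1$ of $V$ and analytic functions $\phi_0,\phi_1$ on
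$D$ with $\omega=\phi_0e_0+\phi_1e_1$. The series $\phi_0$ and $\phi_1/u$ lie
in $\Z_p\langle Y\rangle$, have constant term $1$, and satisfy
\[
\phi_0\equiv1+Y,\qquad \phi_1/u\equiv1\pmod p .
\]
\end{lemma}

\begin{proof}
Put $C_{2m}=p^mb_{2m}$ and $C_{2m+1}=p^{m+1}b_{2m+1}/u$. Then $C_0=C_1=1$ and
\[
C_n=C_{n-2}+\varepsilon_nC_{n-1},\qquad
\varepsilon_n=\begin{cases}u^{p^{n-1}+1}/p& n\text{ even},\\
u^{p^{n-1}-1}& n\text{ odd}.\end{cases}
\]
On each closed subdisc of $D$ we have $\varepsilon_n\to0$, so the limits
$\phi_0=\lim C_{2m}$ and $\phi_1=u\lim C_{2m+1}$ exist. Moreover
$\varepsilon_2=Y$, and $\varepsilon_n\in pY\Z[Y]$ for $n\ge3$. This gives the
assertions about $\phi_0$ and $\phi_1/u$.

Let $\partial=d/du$. By the Kodaira--Spencer isomorphism, $\omega$ and
$\nabla_\partial\omega$ form a basis of $\HdR(\cE/R)$. So the class of $\omega$
is killed by an operator $L=\partial^2+\alpha\partial+\beta$ with
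$\alpha,\beta\in R$. Expansion along the origin maps $\HdR(\cE/R)$ to
$R[[X]]\,dX/d(R[[X]])$, where $\nabla_\partial$ acts by differentiating
coefficients \cite{Ka84}. Hence $Lb_n\in R$ for all $n$. Multiplying by
$p^{\lceil n/2\rceil}$ and passing to the limit gives $L\phi_0=L\phi_1=0$.

The coordinates of $\omega$ in any basis of $V$ form a basis of the solutions
of $L$. So do $\phi_0$ and $\phi_1$. A change of basis of $V$ finishes the
proof.
\end{proof}

\section{The Maass--Shimura operator in the period coordinate}

\subsection{The period coordinate at a CM point}

\begin{proposition}\label{prop:shape}
There are a closed disc $B=\{|U|\le1\}\subset D$, with a coordinate $U$
vanishing at $x_0$, a series $g\in\Z_p\langle U^d\rangle$ and a nonzero vector
$\eta\in V^-$ with the following properties.
\begin{enumerate}
\item We have $g(0)=1$ and $g\equiv1+U^d\pmod p$.
\item The section $\omega^\circ=g\,\omega_0+U\eta$ generates the Hodge bundle
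on $B$.
\item If $p$ is ramified, then $g=1+U$ and its zero is $x_0^\sigma$. Moreover,
\textup{(2)} holds on a disc $|U|<\rho$ with $\rho>1$.
\item If $p$ is inert, the zeros of $g$ are the $p+1$ points
$x_C=A^\sigma/C$, where $C$ runs over the subgroups of order $p$ of $A^\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove (2) with some nonzero multiple of $\omega_0$ in place of
$\omega_0$, since we may rescale $\omega^\circ$ and $\eta$. Choose $\varpi$
with $\varpi^{p+1}=p$. Note that $\cO_c$ acts on the differentials of
$A^\sigma$ through the conjugate embedding.

\emph{Suppose that $p$ is ramified.} By Lemma \ref{lem:period}, $\phi_0$ is
invertible on the open disc $|u|<|\varpi|$, and $\Phi=\phi_1/\phi_0$ is an
analytic automorphism of this disc. The points $x_0$ and $x_0^\sigma$ are
defined over $\breve K$, so they satisfy $v(u)\ge1/2>1/(p+1)$ and lie in the
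disc. Let $\Phi_0$ and $\Phi_1$ be the values of $\Phi$ at these points.

The curves $A$ and $A^\sigma$ lift the same action of $\cO_c$ on $\bar A$. By
(F2), their Hodge lines are $\C_p\omega_0$ and $V^-$. These lines are spanned
by $e_0+\Phi_0e_1$ and $e_0+\Phi_1e_1$, so $\Phi_0\ne\Phi_1$. Put
$U=(\Phi-\Phi_0)/(\Phi_0-\Phi_1)$. This coordinate identifies the open disc
with $|U|<\rho$ for some $\rho>1$, and $U(x_0^\sigma)=-1$. Finally,
\[
\omega/\phi_0=e_0+\Phi e_1=(1+U)(e_0+\Phi_0e_1)-U(e_0+\Phi_1e_1).
\]
This proves (1)--(3).

\emph{Suppose that $p$ is inert.} Let $\zeta\in K_p$ be a primitive
$(p^2-1)$-th root of unity, so that $\cO_{K_p}=\Z_p[\zeta]$ and
$\bar\zeta=\zeta^p$. The polynomials $b_{2m}$ and $b_{2m+1}/u$ are polynomials
in $u^{p+1}$. Hence $X\mapsto\zeta X$ is an isomorphism
$\cF_u\to\cF_{\zeta^{1-p}u}$, and it pulls $\omega$ back to $\zeta\omega$. In
particular $\cF_0$ is a formal $\cO_{K_p}$-module of height one. By (F3) we may
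choose $u$ so that $x_0$ is the point $u=0$, with this action of $\cO_{K_p}$.
Then (F2) gives
\[
\phi_0(u)\,\zeta^*e_0+\zeta^{1-p}\phi_1(u)\,\zeta^*e_1
=\zeta\phi_0(u)e_0+\zeta\phi_1(u)e_1
\]
for all $u$. So $\zeta^*e_0=\zeta e_0$ and $\zeta^*e_1=\bar\zeta e_1$. That is,
$e_0\in\C_p\omega_0$ and $e_1\in V^-$.

Put $U=u/\varpi$, so that $Y=U^{p+1}$, and put $g=u\phi_0/\phi_1$. Lemma
\ref{lem:period} gives (1). It also shows that $\phi_1/u$ is a unit on $B$, and
$(u/\phi_1)\omega=g\,e_0+\varpi Ue_1$ gives (2).

It remains to prove (4). By Weierstrass preparation, the zeros of $g$ are the
roots of $u^{p+1}=py$ for some $y\in\Z_p^\times$. They form one Galois orbit
over $\breve\Q_p$, of size $p+1$.

The isogeny $A^\sigma\to A^\sigma/C$ reduces to the relative Frobenius, whose
target is $\bar A$ by the choice of $\sigma$. Thus $A^\sigma/C$, with the
induced level structure, is a point $x_C$ of $D$. It is defined over an
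extension of $\breve\Q_p$ of degree at most $p+1$. So $v(u(x_C))\ge1/(p+1)$,
that is, $x_C\in B$. The isogeny matches the Hodge lines, and Frobenius
commutes with $\cO_c$. By (F2) the Hodge line at $x_C$ is therefore $V^-$, and
so $g(x_C)=0$. The map $C\mapsto x_C$ is Galois equivariant, so its image is
the whole orbit of zeros. Both sets have $p+1$ elements, which proves (4).
\end{proof}

From now on we put $Z=U/g$. This is a formal coordinate at $x_0$, and
$\omega^\circ=g\cdot(\omega_0+Z\eta)$. We write $[Z^j]F$ for the coefficient of
$Z^j$ in the expansion of $F$ at $x_0$, and similarly for $[U^j]F$.

\subsection{Comparison with the complex operator}

\begin{lemma}\label{lem:taylor}
There is a constant $\Omega\in\C_p^\times$ with the following property. Let
$\varphi$ be a modular form of weight $k$ on $Y(N')$, and write
$\varphi=F\cdot(\omega_0+Z\eta)^{\otimes k}$ near $x_0$. Then
\[
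[Z^j]F=\frac{\Omega^j}{j!}\,\delta^j\varphi(x_0,\omega_0).
\]
If $k=2$, the differential $2\pi i\varphi\,d\tau$ is equal to $\Omega F\,dZ$.
\end{lemma}

\begin{proof}
The Gauss--Manin connection is algebraic, and a formal horizontal section is
determined by its value at $x_0$. So we may compute in the completed local ring
over $\C\cong\C_p$.

Let $\tau_0$, with imaginary part $y$, be a point of the upper half-plane above
$x_0$. Let $\omega_\tau$ be the differential on $\C/(\Z+\Z\tau)$ with periods
$2\pi i(1,\tau)$, and write $\omega_0=\Omega_\infty\omega_{\tau_0}$. Horizontal
classes are those with constant periods, and $V^-$ is spanned by the class with
periods $(1,\bar\tau_0)$. Put $\tau=(\tau_0-\bar\tau_0s)/(1-s)$, so that
\[
(1-s)(1,\tau)=(1,\tau_0)-s(1,\bar\tau_0).
\]
It follows that $s=\kappa Z$ for a constant $\kappa\neq0$, and that
$\omega_0+Z\eta=\Omega_\infty(1-s)\omega_\tau$. Hence
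$F=\Omega_\infty^{-k}(1-s)^{-k}\varphi(\tau)$.

Now $\tau-\tau_0=2iys/(1-s)$. With $\vartheta=(2\pi i)^{-1}d/d\tau$, Taylor's
formula gives
\[
[s^j]\,(1-s)^{-k}\varphi(\tau)
=\sum_{r=0}^j\frac{(-4\pi y)^r}{r!}\binom{j+k-1}{j-r}
\vartheta^r\varphi(\tau_0)
=\frac{(-4\pi y)^j}{j!}\,\delta^j\varphi(\tau_0).
\]
The last equality is the usual closed formula for $\delta^j$
\cite[\S5.1, (56)]{Za}. By definition,
$\delta^j\varphi(x_0,\omega_0)=\Omega_\infty^{-k-2j}\delta^j\varphi(\tau_0)$.
So the first assertion holds with $\Omega=-4\pi y\,\Omega_\infty^2\kappa$. The
second follows from $d\tau=2iy(1-s)^{-2}ds$.
\end{proof}

Let $f_\fa$ be the form on $Y(N')$ whose value at $(E,\omega_E)$ is the value
of $f$ at $\pi_\fa(E)$, taken with the differential that pulls back to
$\omega_E$. On the upper half-plane,
\[
f_\fa(\tau)=(\gamma_{21}\tau+\gamma_{22})^{-k}f(\gamma\tau)
\]
for a rational matrix $\gamma$ of determinant $\NK(\fa)^{-1}$. The
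transformation law of $\delta$ under $\gamma$ gives
\[
\delta^jf_\fa(x_0,\omega_0)
=\NK(\fa)^{-j}\,\delta^jf\bigl(\fa\star(A,t,\omega_0)\bigr).
\]
For $k=2$ we also have
$\pi_\fa^*\omega_f=\NK(\fa)^{-1}\,2\pi if_\fa\,d\tau$.

Write $f_\fa=H_\fa\cdot(\omega^\circ)^{\otimes k}$. Then
$H_\fa\in\C_p\langle U\rangle$ by Proposition \ref{prop:shape}(2). The function
$F$ of Lemma \ref{lem:taylor} for $f_\fa$ is $F_\fa=g^kH_\fa$. We conclude that
\begin{equation}\label{eq:Lambda}
\Lambda(\chi)=\Omega^{k-1}\frac{j!}{(j+k-1)!}
\sum_\fa\chi^{-1}(\fa)\,[Z^j]F_\fa\qquad(\chi\in\Sigma_+).
\end{equation}

\section{$p$-adic analysis of the Taylor coefficients}

This section uses only Proposition \ref{prop:shape}(1) and the fact that
$p\nmid d$. We write $\|\cdot\|$ for the Gauss norm on $\C_p\langle U\rangle$.

\begin{proposition}\label{prop:key}
Let $n$ run through positive multiples of $d$ with $v(n)\to\infty$.
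\begin{enumerate}
\item Let $F\in g\,\C_p\langle U\rangle$. Then the coefficients $[Z^i]F$ are
bounded, and for each $j\ge0$,
\[
[Z^{j+n}]F-\binom{n}{n/d}[Z^j]F\longrightarrow0 .
\]
\item Let $G\in\C_p\langle U\rangle$. Then
\[
[Z^n]G-\binom{n}{n/d}\Bigl(G(0)-\frac1d\sum_{g(x)=0}G(x)\Bigr)
\longrightarrow0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lagrange inversion, that is, the invariance of residues, gives
\[
[Z^i]F=\mathrm{Res}\,\frac{F}{Z^i}\frac{dZ}{Z}
=[U^i]\;\frac Fg\,g^{i}\,(g-Ug').
\]
Hence $|[Z^i]F|\le\|F/g\|$. Put $H=(F/g)\,g^j(g-Ug')\in\C_p\langle U\rangle$.
Then $[Z^j]F=[U^j]H$ and $[Z^{j+n}]F=[U^{j+n}]Hg^n$. Since $g\equiv1+U^d$
modulo $p$, we have $g^n\equiv(1+U^d)^n$ modulo $p^{v(n)+1}$. So it suffices to
show that
\[
[U^{j+n}]\,H(1+U^d)^n-\binom{n}{n/d}[U^j]H\longrightarrow0 .
\]
The left side is a linear form in $H$ of norm at most $1$, and polynomials are
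dense. So we may take $H=U^r$. If $r=j$, or if $d\nmid j-r$, the left side is
$0$. Otherwise, for large $n$, it is
\[
\binom ne=\frac ne\binom{n-1}{e-1},\qquad e=\frac{n+j-r}{d}.
\]
Once $v(n)>v(j-r)$ we have $v(e)=v(j-r)$, so this tends to $0$.

(2) If $\mu^d=1$ then $Z(\mu U)=\mu Z(U)$. As $d\mid n$, the coefficient
$[Z^n]G$ is unchanged if we replace $G$ by
$\bar G(U)=d^{-1}\sum_{\mu^d=1}G(\mu U)$. The zeros of $g$ are simple and form
one orbit under the $d$-th roots of unity. So $\bar G$ takes the same value
$m=d^{-1}\sum_{g(x)=0}G(x)$ at all of them, and
$\bar G-m\in g\,\C_p\langle U\rangle$. Now apply (1) to $F=\bar G-m$ with
$j=0$.
\end{proof}

\begin{lemma}\label{lem:binom}
Call a positive multiple $n$ of $d$ \emph{admissible} if
$p\nmid\binom{n}{n/d}$. If $n$ is admissible, so is $pn$. Every integer
$M\geq 1$ has an admissible multiple. If $p$ is inert, $dM$ also has a positive
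multiple that is not admissible.
\end{lemma}

\begin{proof}
If $d=1$, every $n$ is admissible. Let $d=p+1$ and $n=(p+1)m$. By Kummer's
theorem, $n$ is admissible if and only if there is no carry when $m$ and $pm$
are added in base $p$. This condition is unchanged when $m$ is multiplied by
$p$.

Write $M=p^aM'$ with $p\nmid M'$, and choose $e\ge\max(a,2)$ with
$p^e\equiv1\pmod{M'}$. Then $m=\sum_{i=1}^{M'}p^{ie}$ is a multiple of $M$ and
produces no carry. On the other hand, a multiple $m$ of $M$ with
$m\equiv-p^a\pmod{p^{a+2}}$ has two adjacent digits equal to $p-1$, and so
produces a carry.
\end{proof}

\section{The $p$-adic $L$-function and the $p$-adic Waldspurger formula}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{thm:true}\,\textup{(1)}]
Here $g=1+U$, so $U=Z/(1-Z)$ and $g=1/(1-Z)$. Write
$H_\fa=\sum_rH_{\fa,r}U^r$. Then
\[
[Z^j]F_\fa=\sum_rH_{\fa,r}\,[Z^j]\frac{Z^r}{(1-Z)^{r+k}}
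=\sum_rH_{\fa,r}\binom{j+k-1}{r+k-1}.
\]
Substituting in \eqref{eq:Lambda} gives
\begin{equation}\label{eq:mahler}
\Lambda(\chi)=\Omega^{k-1}\sum_\fa\chi^{-1}(\fa)
\sum_{r\ge0}\frac{r!\,H_{\fa,r}}{(r+k-1)!}\binom{j(\chi)}{r}.
\end{equation}
By Proposition \ref{prop:shape}(3), $H_\fa$ converges on a disc of radius
greater than $1$, so $H_{\fa,r}$ tends to $0$ geometrically. The $p$-adic
absolute value of $r!/(r+k-1)!$ is at most $(r+k)^{k-1}$. The inner sum is
therefore a uniformly convergent Mahler series in $j\in\Z_p$. Since $j(\chi)$
and $\chi^{-1}(\fa)$ are continuous on $\Sb$, the right side of
\eqref{eq:mahler} defines the required function $\cL_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}\,\textup{(2)}]
Apply \eqref{eq:Lambda} to $\chi\nu_n$, for which $j(\chi\nu_n)=j+n$. As
$n\to0$ we have $\nu_n(\fa)\to1$ and
\[
\frac{(j+n)!}{(j+n+k-1)!}=\frac1{(j+n+1)\cdots(j+n+k-1)}
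\longrightarrow\frac{j!}{(j+k-1)!}.
\]
Since $k\geq1$, the function $F_\fa=g^kH_\fa$ is divisible by $g$. The claim
follows from Proposition \ref{prop:key}(1).
\end{proof}

\begin{remark}\label{rem:inert}
Let $p$ be inert and $\Lambda(\chi)\ne0$. By Lemma \ref{lem:binom} we may let
$n\to0$ through integers that are not admissible. Then
$|\Lambda(\chi\nu_n)|\le|\Lambda(\chi)|/p$ eventually, so $\Lambda$ is
discontinuous at $\chi$.
\end{remark}

\subsection{The $p$-adic Waldspurger formula}

For a point $x$ of $X_1(N)$, write $\log_fx=\log_f([x]-[\infty])$. On each
residue disc this function is an analytic primitive of $\omega_f$. The
differential $\omega_f$ has eigenvalue $a_p$ under $T_p$, and cuspidal divisors
of degree $0$ are torsion by the Manin--Drinfeld theorem. Hence
\begin{equation}\label{eq:hecke}
\sum_{C\subset E,\ \#C=p}\log_f(E/C,\,t\bmod C)=a_p\log_f(E,t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:true}\,\textup{(3)}]
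The map $\pi_\fa$ sends $D$ into one residue disc. So
$G_\fa=\log_f\circ\pi_\fa$ is analytic on $D$, and its restriction to $B$ lies
in $\C_p\langle U\rangle$. By Lemma \ref{lem:taylor},
\[
dG_\fa=\pi_\fa^*\omega_f=\NK(\fa)^{-1}\Omega F_\fa\,dZ .
\]
Therefore $[Z^n]G_\fa=\NK(\fa)^{-1}\Omega\,n^{-1}[Z^{n-1}]F_\fa$. The character
$\NK\psi\nu_n$ has $j=n-1$, so \eqref{eq:Lambda} reads
\[
\Lambda(\NK\psi\nu_n)=\sum_\fa(\psi\nu_n)^{-1}(\fa)\,[Z^n]G_\fa .
\]
We have $G_\fa(x_0)=\log_fP_\fa$. The map $\pi_\fa$ commutes with $\sigma$ and
with quotients by subgroups of order $p$. So Proposition \ref{prop:shape}(3) in
the ramified case, and Proposition \ref{prop:shape}(4) with \eqref{eq:hecke} in
the inert case, give
\[
\frac1d\sum_{g(x)=0}G_\fa(x)=e_p\log_fP_\fa^\sigma .
\]
Now apply Proposition \ref{prop:key}(2) to each $G_\fa$, and use
$\nu_n(\fa)\to1$.
\end{proof}

The proof does not use the conditions on conductors and local signs in the
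definition of $\Sigma$. If $S(\chi)$ is defined by the same sum, the limit
formula thus holds for every class character $\psi$.

\subsection{No period gives a nonzero limit}

\begin{proof}[Proof of Theorem \ref{thm:false}\,\textup{(1)}]
Suppose that $\ell\ne0$. Then $\xi$ has an open neighbourhood $\mathcal V$ such
that
\begin{equation}\label{eq:constant}
\bigl|\lambda^{k+2j(\chi)}S(\chi)^2\bigr|=|\ell|
\qquad\text{for all }\chi\in\mathcal V\cap\Sigma_+ .
\end{equation}
Otherwise some sequence tending to $\xi$ would contradict the hypothesis.

Fix $\chi\in\mathcal V\cap\Sigma_+$ and put $j=j(\chi)$. Then
$\Lambda(\chi)\neq0$. By Theorem \ref{thm:true}(2), there is an integer $M$
such that every admissible multiple $n$ of $M$ satisfies
\[
\chi\nu_n\in\mathcal V,\qquad |\Lambda(\chi\nu_n)|=|\Lambda(\chi)|,\qquad
p^{v(n)}>j+k-1 .
\]
The third condition gives $|(j+k-1+n)!|=|(j+k-1)!|\cdot|n!|$. The second then
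gives $|S(\chi\nu_n)/S(\chi)|=|n!|\,|\Omega|^{-n}$. By the first and
\eqref{eq:constant}, this ratio also equals $|\lambda|^{-n}$. Hence
\[
v(n!)=n\,v(\Omega/\lambda)
\]
for every admissible multiple $n$ of $M$.

By Lemma \ref{lem:binom} such an $n$ exists, and $pn$ is another. Thus
$v((pn)!)=p\,v(n!)$. But $v((pn)!)=n+v(n!)$, so $v(n!)=n/(p-1)$. This is
impossible, since Legendre's formula gives $v(n!)<n/(p-1)$ for all $n\ge1$.
\end{proof}

\subsection{The counterexample}\label{sec:example}

We recall the definitions of \cite[\S6.2]{Kr} in the situation of Theorem
\ref{thm:false}(2). The form $f^\flat$ is $\sum_{p\nmid n}a_nq^n$. The point
$P_K(1)$ is obtained by choosing a full level $p^2$ structure on $(A,t)$,
subtracting the cusp $\infty$, and taking the trace under
$(\cO_K/p^2)^\times$. This group has order $m_p=p^2(p^2-1)$ and acts on the
level structure.

\begin{proof}[Proof of Theorem \ref{thm:false}\,\textup{(2)}]
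The field $K$ has class number one and odd discriminant, and $37$ splits in it.
So the hypotheses of Kriz's theorem hold. The character $\NK$ lies in $\Sigma$
and has $j=-1$. By \S\ref{sec:chars} it lies in $\Sb\setminus\Sigma_+$.

Let $x=(A,A[\fN])\in X_0(37)(K)$. The quotient of $X_0(37)$ by the
Atkin--Lehner involution $w_{37}$ is the elliptic curve $E:y^2+y=x^3-x$. The
fibre above the origin consists of the two cusps, and $E(\Q)\cong\Z$
\cite[\S5]{MS}. Since $\fN$ is principal, $w_{37}x=(A,A[\bar\fN])$, which is
the complex conjugate of $x$. So the image of $x$ in $E$ is rational. It is
nonzero because $x$ is not a cusp, and hence it has infinite order. Therefore
$\log_fx\ne0$.

The form $f^\flat(\tau)=f(\tau)-a_pf(p\tau)+pf(p^2\tau)$ has level
$\Gamma_0(37p^2)$. Its logarithm thus depends only on $x$ and on a cyclic
subgroup $C\subset A$ of order $p^2$ determined by the level structure. The map
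$\tau\mapsto p^i\tau$ pulls $\omega_f$ back to $2\pi i\,p^if(p^i\tau)\,d\tau$.
Since cuspidal divisors are torsion, it follows that
\[
\log_{f^\flat}(x,C)=\log_fx-\frac{a_p}{p}\log_f(x/C[p])+\frac1p\log_f(x/C).
\]
As $p$ is inert, $(\cO_K/p^2)^\times$ permutes the $p(p+1)$ subgroups $C$
transitively. So $m_p^{-1}\log_{f^\flat}P_K(1)$ is the average of
$\log_{f^\flat}(x,C)$ over $C$. As divisors,
\[
\sum_C[x/C[p]]=p\,T_p[x],\qquad \sum_C[x/C]=T_p^2[x]-(p+1)[x].
\]
By \eqref{eq:hecke}, the average is
\[
\Bigl(1-\frac{a_p^2}{p(p+1)}+\frac{a_p^2-p-1}{p^2(p+1)}\Bigr)\log_fx
=\frac{(p-1)\bigl((p+1)^2-a_p^2\bigr)}{p^2(p+1)}\,\log_fx .
\]
This is nonzero by the Hasse bound, which proves (2). Finally, (K1) and part
(1) force $\cL(\NK)=0$, whereas (K2) forces $\cL(\NK)\ne0$.
\end{proof}

In this example $x$ and $x^\sigma$ have the same image in $E$. Theorem
\ref{thm:true}(3) therefore gives the correct, nonzero limit
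\[
\lim_{\substack{n\to0\\ n\ \mathrm{admissible}}}
\binom{n}{n/(p+1)}^{-1}\frac{\Omega^n}{n!}\,S(\NK\nu_n)
=\Bigl(1-\frac{a_p}{p+1}\Bigr)\log_fx .
\]

\begin{remark}
One gap in the argument of \cite{Kr} can be seen directly. Its continuity
statement rests on the Key Lemma of \cite[\S4.1]{Kr}, which assumes that the
Hodge--Tate period satisfies $|\mathbf z|>p^{p/(p^2-1)}$. At the inert CM
points to which that lemma is applied, $|\mathbf z|=1$ by \cite[\S5.1]{Kr}.
\end{remark}

\end{document}
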